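\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\hH}{\widehat{\mathbb{H}}}
\newcommand{\lG}{\ell^\infty(\widehat{\mathbb{G}})}
\newcommand{\lH}{\ell^\infty(\widehat{\mathbb{H}})}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}

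\begin{document}

\title[Ellis' theorem for discrete quantum groups]
{Ellis' theorem for discrete quantum groups
and tracial invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis proved that a discrete group acts freely on its Stone--\v{C}ech
compactification, and Salmi recently extended this to duals of compact
quantum groups whose irreducible representations have bounded dimensions.
We show that the theorem holds for every unimodular discrete quantum group,
and that it is false for discrete quantum groups in general.
An amenable discrete quantum group satisfies it if and only if it is
unimodular. More precisely, we show that the action then detects exactly
the maximal quantum subgroup of Kac type.
For this we prove that every amenable discrete quantum group has an
invariant mean which is a trace.
In particular, Ellis' theorem fails for the duals of the $q$-deformed
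classical compact Lie groups. On the other hand, it holds for the duals
of all free orthogonal quantum groups of size at least three,
unimodular or not.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic facts of topological dynamics is the theorem of Ellis
\cite{El} that a discrete group $\Gamma$ acts freely on its
Stone--\v{C}ech compactification $\beta\Gamma$.
It provides every discrete group with a free minimal action on a compact
space, and it was extended to locally compact groups by Veech \cite{Ve}.
The subject of this paper is the corresponding problem for discrete
quantum groups.

Let $\bG$ be a compact quantum group and $\hG$ its discrete dual.
The role of $C(\beta\Gamma)$ is played by $\lG$, viewed as a unital
$C^*$-algebra, and $\hG$ acts on it through the coproduct $\Delta$.
Following Ellwood \cite{Ew}, we call this action \emph{free} if the
elements $\Delta(x)(1\ot y)$ with $x,y\in\lG$ span a strictly dense
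subspace of $M(c_0(\hG)\ot\lG)$.
Weak density of this span is automatic. The point is that the
approximation has to be uniform in the second leg.

For a group, uniformity is obtained by colouring a Cayley graph with
finitely many colours. For a quantum group, a colouring of the set of
irreducible representations is not enough, because an irreducible
representation $t$ may be contained in its tensor product with a
non-trivial irreducible representation $s$.
In \cite{Sa}, Salmi proved Ellis' theorem when $\bG$ is \emph{low},
that is, when the dimensions of its irreducible representations are
bounded. Such a $\bG$ is of Kac type \cite{KS}, so that $\hG$ is
unimodular. The hypothesis excludes the non-abelian connected compact
Lie groups, their $q$-deformations and the free quantum groups,
and this leaves the question whether Ellis' theorem holds for all
discrete quantum groups.

We answer this question. We begin by removing the restriction on the
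dimensions in the unimodular case. The terms which survive the colouring
are handled by Dixmier's averaging theorem in the finite von Neumann
algebra $\lG$. This gives a criterion for freeness which is valid for
arbitrary $\bG$ (Theorem \ref{thm: criterion}), and the following result
(Theorem \ref{thm: ellis} and Corollary \ref{cor: minimal}).

\medskip
\noindent\textbf{Theorem 1.}
Every unimodular discrete quantum group $\hG$ acts freely on $\lG$.
Consequently it acts freely on a unital $C^*$-algebra which has no
non-trivial invariant closed ideals.
\medskip

We then turn to amenable discrete quantum groups, where we find an
obstruction with no classical counterpart.
Although the Haar weights of a non-unimodular $\hG$ are not traces,
we show that an invariant mean can always be chosen to be a trace.
An invariant trace only sees the maximal quantum subgroup of Kac type,
a notion which appears in \cite{So} and \cite{To2}.
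To state the result, let $\cD(\Delta)$ be the set of those $a\in\lG$ for
which $a\ot1$ is in the strictly closed span of the elements
$\Delta(x)(1\ot y)$. The action is free if and only if
$\cD(\Delta)=\lG$. We prove the following
(Theorems \ref{thm: mean} and \ref{thm: amenable}).

\medskip
\noindent\textbf{Theorem 2.}
Let $\hG$ be amenable, and let $\bH$ be the maximal quantum subgroup of
Kac type of $\bG$.
\begin{enumerate}
\item There is a tracial invariant mean on $\lG$.
\item One has $\cD(\Delta)=\lH$. In particular, $\hG$ acts freely on
$\lG$ if and only if it is unimodular.
\end{enumerate}
\medskip

Thus Ellis' theorem is false for general discrete quantum groups.
Without amenability we have the criterion mentioned above, but no
description of $\cD(\Delta)$ in terms of quantum subgroups.
The second part of our last result shows that unimodularity is then no
longer necessary (Corollary \ref{cor: Gq} and Theorem \ref{thm: OF}).

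\medskip
\noindent\textbf{Theorem 3.}
\begin{enumerate}
\item Let $\bG_q$, $0<q<1$, be the $q$-deformation of a classical compact
simple Lie group. The action of $\widehat{\bG_q}$ on
$\ell^\infty(\widehat{\bG_q})$ is not free. Moreover, every action of
$\widehat{\bG_q}$ on a simple unital $C^*$-algebra with a tracial state
comes from an action of the weight lattice.
\item Let $\bG=O_F^+$, where $F\in GL_N(\C)$, $F\bar F=\pm1$ and
$N\geq3$. Then $\hG$ acts freely on $\lG$.
\end{enumerate}
\medskip

\noindent\textbf{Notations.}
We write $\Tr$ for the non-normalized trace of operators on a finite
dimensional Hilbert space. A vector $\xi\in H$ is identified with an
operator $\C\to H$, so $\xi^*$ is the corresponding functional.
The symbol $\ot$ between $C^*$-algebras means the minimal tensor product,
and $M(A)$ is the multiplier algebra of $A$.

\section{Preliminaries}

We fix our conventions and prove some elementary lemmas.
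For the general facts recalled in \S\ref{subsect: cqg} and
\S\ref{subsect: dqg} we refer to \cite{NT}.

\subsection{Compact quantum groups.}\label{subsect: cqg}
Let $\bG$ be a compact quantum group and $A(\bG)$ its Hopf $*$-algebra of
matrix coefficients, with antipode $S$.
By a representation we mean a finite dimensional unitary representation
$U\in B(H_U)\ot A(\bG)$. The tensor product is $U\times V=U_{13}V_{23}$,
and $\Mor(U,V)$ is the space of intertwiners $H_U\to H_V$.
We fix a set $I$ of representatives of the irreducible representations,
and denote the trivial one by $\one$.

Every representation $U$ comes with a positive invertible operator
$\rho_U\in B(H_U)$ such that
\[
(\id\ot S^2)(U)=(\rho_U\ot1)U(\rho_U^{-1}\ot1),\qquad
\rho_{U\times V}=\rho_U\ot\rho_V,
\]
and $T\rho_U=\rho_VT$ for $T\in\Mor(U,V)$. We put
\[
n_U=\dim H_U,\qquad d_U=\Tr(\rho_U)=\Tr(\rho_U^{-1}).
\]
Both numbers are additive and multiplicative in $U$, and are unchanged
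by conjugation. The quantum group $\bG$ is of \emph{Kac type} if
$\rho_U=1$ for all $U$, or equivalently if $S^2=\id$.
This is also equivalent to unimodularity of $\hG$.

Given $s\in I$, we always work with an orthonormal basis $\{e_i\}$ of
$H_s$ such that $\rho_se_i=\mu_ie_i$. The conjugate representation
$\bar s$ acts on the conjugate Hilbert space, and
\[
R_s=\sum_i\mu_i^{-1/2}\,\bar e_i\ot e_i\in\Mor(\one,\bar s\times s),
\qquad
\bar R_s=\sum_i\mu_i^{1/2}\,e_i\ot\bar e_i\in\Mor(\one,s\times\bar s).
\]
We use two states on $B(H_t)$, namely
\[
\tr_t(x)=n_t^{-1}\Tr(x),\qquad \phi_t(x)=d_t^{-1}\Tr(\rho_tx).
\]
Since $d_t\phi_t(x)=\bar R_t^*(x\ot1)\bar R_t$, we have
\begin{equation}\label{eq: partial}
(\id\ot\phi_t)(T)\in\Mor(U,V)
\quad\text{for}\ T\in\Mor(U\times t,V\times t).
\end{equation}

Let $N_{U,t}^r=\dim\Mor(r,U\times t)$. Frobenius reciprocity says that
$N_{U,t}^r=N_{\bar U,r}^t$.
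For $r,s,t\in I$ we choose a set
$\Sigma_{s,t}^r\subset\Mor(r,s\times t)$ of $N_{s,t}^r$ isometries with
mutually orthogonal ranges, so that
$\sum_r\sum_{\sigma\in\Sigma_{s,t}^r}\sigma\sigma^*=1$.
The \emph{components} of $\sigma\in\Mor(r,s\times t)$ are the operators
\[
\sigma_i=(e_i^*\ot1)\sigma\colon H_r\to H_t .
\]
As $\Mor(\one,s)=0$ for $s\neq\one$, it follows from (\ref{eq: partial})
that
\begin{equation}\label{eq: vanish}
\phi_t(\sigma_i)=0
\quad\text{for}\ \sigma\in\Mor(t,s\times t),\ s\neq\one .
\end{equation}

The next lemma is well known. Its second part is a form of the invariance
of the Haar weight of $\hG$.

\begin{lem}\label{lem: CG}
Let $r,s,t\in I$.
\begin{enumerate}
\item If $N_{s,t}^r\neq0$, then $d_s^{-1}\leq d_r/d_t\leq d_s$ and
$n_s^{-1}\leq n_r/n_t\leq n_s$. Moreover $\sum_{r}N_{s,t}^r\leq d_s^2$.
\item For fixed $r$ and $s$ and for $a\in B(H_s)$, one has
\[
\sum_{t\in I}\sum_{\sigma\in\Sigma_{s,t}^r}
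\frac{d_t}{d_r}\,\sigma^*(a\ot1)\sigma=\Tr(\rho_sa)1 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1). The bounds follow from $r\subset s\times t$ and
$t\subset\bar s\times r$. They imply
$d_sd_t=\sum_rN_{s,t}^rd_r\geq d_s^{-1}d_t\sum_rN_{s,t}^r$.

(2). For $\sigma\in\Sigma_{s,t}^r$, put
$\check\sigma=(R_s^*\ot1)(1\ot\sigma)\in\Mor(\bar s\times r,t)$. Then
$\check\sigma(\bar e_i\ot\xi)=\mu_i^{-1/2}\sigma_i\xi$.
For $\sigma,\eta\in\Sigma_{s,t}^r$, the operator
$\check\sigma\check\eta^*=\sum_i\mu_i^{-1}\sigma_i\eta_i^*$ is a scalar,
and
\[
\Tr(\rho_t^{-1}\check\sigma\check\eta^*)
=\Tr\big((\rho_s^{-1}\ot\rho_t^{-1})\sigma\eta^*\big)
=\Tr(\rho_r^{-1}\eta^*\sigma)=\delta_{\sigma,\eta}\,d_r .
\]
Hence the operators $(d_t/d_r)^{1/2}\check\sigma^*$ are isometries with
orthogonal ranges. For each $t$ there are $N_{\bar s,r}^t$ of them, so
$\sum_{t,\sigma}(d_t/d_r)\check\sigma^*\check\sigma=1$.
The $(i,j)$ entry of this equality reads
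$\sum_{t,\sigma}(d_t/d_r)\sigma_i^*\sigma_j=\delta_{i,j}\mu_i1$,
which is the assertion for $a=e_ie_j^*$.
\end{proof}

\subsection{Discrete quantum groups and their actions.}
\label{subsect: dqg}
The algebra $\lG$ consists of the bounded families $x=(x_s)_{s\in I}$
with $x_s\in B(H_s)$, and $c_0(\hG)$ is the ideal of families vanishing
at infinity. We regard $x$ also as the linear functional on $A(\bG)$ with
$(\id\ot x)(s)=x_s$, and we set $x_U=(\id\ot x)(U)$ for any
representation $U$. Then $x\mapsto x_U$ is a unital $*$-homomorphism,
and $Tx_U=x_VT$ for $T\in\Mor(U,V)$. The coproduct is given by
\begin{equation}\label{eq: coproduct}
\Delta(x)_{s,t}=x_{s\times t}
=\sum_{r\in I}\sum_{\sigma\in\Sigma_{s,t}^r}\sigma x_r\sigma^* .
\end{equation}
Let $p_\one\in\lG$ be the unit of the block $B(H_\one)=\C$.

For a unital $C^*$-algebra $B$, we write $\cM(B)=M(c_0(\hG)\ot B)$.
Its elements are the bounded families $X=(X_s)_{s\in I}$ with
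$X_s\in B(H_s)\ot B$. We define $X_U\in B(H_U)\ot B$ by decomposing $U$
into irreducibles. The strict topology of $\cM(B)$ is given by the
seminorms
\begin{equation}\label{eq: strict}
\|X\|_\gamma=\sup_{s\in I}\gamma_s\|X_s\|,\qquad 0\leq\gamma\in c_0(I).
\end{equation}
In particular, a bounded net converges strictly if and only if it
converges in norm in each $B(H_s)\ot B$.

An \emph{action} of $\hG$ on $B$ is a unital $*$-homomorphism
$\alpha\colon B\to\cM(B)$ such that the maps $\alpha_U(x)=\alpha(x)_U$
satisfy
\begin{equation}\label{eq: action}
\alpha_\one=\id,\qquad
\alpha_{U\times V}=(\id\ot\alpha_V)\circ\alpha_U .
\end{equation}
A state $\tau$ on $B$ is \emph{invariant} if
$(\id\ot\tau)(\alpha_U(x))=\tau(x)1$ for all $U$ and $x\in B$.
The coproduct is an action on $B=\lG$, with
$\Delta_s(x)=(x_{s\times t})_{t\in I}$.

For $\omega\in B(H_U)^*$, the left translation $L_\omega$ on $\cM(B)$ is
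defined by
\[
(L_\omega X)_t=(\omega\ot\id\ot\id)(X_{U\times t}).
\]
For $B=\C$ this is a map on $\lG$. A subspace of $\lG$ is called
\emph{left invariant} if it is preserved by all the maps $L_\omega$.

\subsection{Amenability.}\label{subsect: amen}
An \emph{invariant mean} is a state on $\lG$ which is invariant for the
action $\Delta$, and $\hG$ is \emph{amenable} if one exists.
Amenability of $\hG$ is equivalent to co-amenability of $\bG$
\cite[Theorem 3.8]{To1}. We use it only through the Kesten type criterion
(see \cite{Ba2}, \cite{Ky} and \cite[Section 2.7]{NT}):
if $\hG$ is amenable, then for every representation $U$ the matrix
$\Gamma_U=(N_{U,t}^r)_{r,t\in I}$ has norm $n_U$ on $\ell^2(I)$.

\subsection{The maximal quantum subgroup of Kac type.}
Let $J$ be the two-sided ideal of $A(\bG)$ generated by the range of
$\id-S^2$. Equivalently, $J$ is generated by the matrix coefficients
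$s_{ij}$ with $s\in I$ and $\mu_i\neq\mu_j$.
The range of $\id-S^2$ is a coideal which is stable under $S$ and the
involution. Hence $A(\bG)/J=A(\bH)$ for a compact quantum group $\bH$ of
Kac type, and every Hopf $*$-algebra quotient of $A(\bG)$ with
$S^2=\id$ factors through $A(\bH)$.
This $\bH$ is the \emph{maximal quantum subgroup of Kac type}
\cite[Appendix A]{So}, \cite[Section 4]{To2}.

The transpose of the quotient map is a unital $*$-homomorphism
\[
\iota\colon\lH\to\lG,\qquad \iota(x)_U=x_{U|_\bH}.
\]
It is isometric, because each irreducible representation of $\bH$ occurs
in the restriction $U|_\bH$ of some $U$. We identify $\lH$ with its
image, which consists of the elements of $\lG$ that vanish on $J$.

\begin{lem}\label{lem: Kac}
Let $\mathcal{E}\subset\lG$ be a left invariant subspace. If $a_s$
commutes with $\rho_s$ for all $a\in\mathcal{E}$ and $s\in I$, then
$\mathcal{E}\subset\lH$.
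\end{lem}
\begin{proof}
Let $a\in\mathcal{E}$. Then $a_W$ commutes with $\rho_W$ for every
representation $W$. Applying this to the elements $L_\omega a$, we see
that $a_{U\times W}$ commutes with $1\ot\rho_W$ for all $U$ and $W$.
Therefore $a_{U\times s\times V}$ commutes with
$1\ot\rho_s\ot\rho_V$ and with $1\ot1\ot\rho_V$, and so it commutes with
$1\ot\rho_s\ot1$. The entries of $a_{U\times s\times V}$ are the numbers
$a(U_{kl}\,s_{ij}V_{k'l'})$. Hence these numbers vanish when
$\mu_i\neq\mu_j$, that is, $a$ vanishes on $J$.
\end{proof}

\subsection{Free actions.}
The following notion of freeness is due to Ellwood \cite{Ew}.

\begin{defn}
Let $\alpha$ be an action of $\hG$ on a unital $C^*$-algebra $B$.
Let $\cS(\alpha)\subset\cM(B)$ be the strict closure of the linear span
of the elements $\alpha(x)(1\ot y)$ with $x,y\in B$.
We say that $\alpha$ is \emph{free} if $\cS(\alpha)=\cM(B)$.
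We also set
\[
\cD(\alpha)=\{a\in\lG\mid a\ot1\in\cS(\alpha)\}.
\]
\end{defn}

If a discrete group $\Gamma$ acts on a compact space, then by the
Stone--Weierstrass theorem $\cD(\alpha)=\ell^\infty(\Gamma/\Gamma_0)$,
where $\Gamma_0$ is the subgroup generated by all the stabilizers.
So in this case the definition agrees with the usual one, by the next
lemma.

\begin{lem}\label{lem: D}
The subspace $\cD(\alpha)$ is left invariant. The action $\alpha$ is
free if and only if $\cD(\alpha)=\lG$, if and only if
$p_\one\in\cD(\alpha)$.
\end{lem}
\begin{proof}
Let $\omega\in B(H_U)^*$ and $0\leq\gamma\in c_0(I)$. Put
$\gamma'_r=\sup\{\gamma_t\mid r\subset U\times t\}$. Then
$\gamma'\in c_0(I)$ and
$\|L_\omega X\|_\gamma\leq\|\omega\|\|X\|_{\gamma'}$, so $L_\omega$ is
strictly continuous. By (\ref{eq: action}),
\[
L_\omega\big(\alpha(x)(1\ot y)\big)
=\alpha\big((\omega\ot\id)(\alpha_U(x))\big)(1\ot y).
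\]
Hence $L_\omega$ preserves $\cS(\alpha)$, and $\cD(\alpha)$ is left
invariant.

It remains to show that $p_\one\in\cD(\alpha)$ implies freeness.
Let $s\in I$. The operator $(p_\one)_{\bar s\times t}$ is zero for
$t\neq s$, and it equals $d_s^{-1}R_sR_s^*$ for $t=s$. Thus the elements
$L_\omega p_\one$ with $\omega\in B(H_{\bar s})^*$ fill the block
$B(H_s)$. Since $\cS(\alpha)$ is stable under right multiplication by
$1\ot B$, it contains $B(H_s)\ot B$ for every $s$. These subspaces span a
strictly dense subspace of $\cM(B)$.
\end{proof}

\section{Freeness of the translation action}

In this section $\bG$ is an arbitrary compact quantum group.
An element of $\cM(\lG)$ is a bounded family of operators
$X_{s,t}\in B(H_s\ot H_t)$, and $\|X_s\|=\sup_t\|X_{s,t}\|$.
The unitary group of $\lG$ is the compact group $\prod_tU(H_t)$.
Using its Haar probability measure, we define
\[
T(X)_{s,t}=\int w_{s\times t}\,X_{s,t}\,(1\ot w_t^*)\,dw .
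\]
Since $\|T(X)_s\|\leq\|X_s\|$, the map $T$ is strictly continuous.
We set
\[
\Phi(b)=T(\Delta(b))\quad\text{for}\ b\in\lG .
\]

\begin{lem}\label{lem: formula}
For $b,x,y\in\lG$, one has $T(\Delta(x)(1\ot y))=\Phi(yx)$ and
\[
\Phi(b)_{s,t}=\sum_{\sigma\in\Sigma_{s,t}^t}\sum_i
\tr_t(b_t\sigma_i^*)\,\sigma\,(e_i^*\ot1).
\]
\end{lem}
\begin{proof}
From (\ref{eq: coproduct}) and
$\sigma^*=\sum_i\sigma_i^*(e_i^*\ot1)$ we get
\begin{equation}\label{eq: expand}
\big(\Delta(wx)(1\ot yw^*)\big)_{s,t}
=\sum_{r\in I}\sum_{\sigma\in\Sigma_{s,t}^r}\sum_i
\sigma\,w_r\,x_r\sigma_i^*y_t\,w_t^*\,(e_i^*\ot1).
\end{equation}
The terms with $r\neq t$ have integral zero. For $r=t$, the integral of
$w_tx_t\sigma_i^*y_tw_t^*$ is the scalar
$\tr_t(y_tx_t\sigma_i^*)$. Both assertions follow.
\end{proof}

The main step is to replace the integral by finite sums, uniformly in
$t$. We use Dixmier's theorem in the following form
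\cite[Section 8.3]{KR}. Let $M$ be a finite von Neumann algebra with
centre-valued trace $\natural$. For every finite set $Y\subset M$ and
$\varepsilon>0$, there are finitely many unitaries $w^{(j)}\in M$ and
numbers $c_j\geq0$ with $\sum_jc_j=1$ such that
\[
\Big\|\sum_jc_j\,w^{(j)}y\,w^{(j)*}-y^\natural\Big\|<\varepsilon
\quad\text{for all}\ y\in Y.
\]
For $M=\lG$ we have $y^\natural=(\tr_t(y_t)1)_{t\in I}$.

\begin{lem}\label{lem: Dixmier}
For every $b\in\lG$, one has $\Phi(b)\in\cS(\Delta)$.
\end{lem}
\begin{proof}
Fix a finite set $E\subset I$ and $\varepsilon>0$.

We first use a colouring, as in the classical proof of Ellis' theorem.
Join two distinct points $r,t\in I$ by an edge if $r\subset s\times t$ or
$r\subset\bar s\times t$ for some $s\in E$. This relation is symmetric.
By Lemma \ref{lem: CG} (1), every vertex has at most
$2\sum_{s\in E}d_s^2$ neighbours. Hence there are an integer $k$ and
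$k$-th roots of unity $z_t$, $t\in I$, such that $z_r\neq z_t$ whenever
$r$ and $t$ are joined. The family $z=(z_t1)_t$ is a central unitary of
$\lG$.

Next, for each $t$ consider the operators $b_t\sigma_i^*\in B(H_t)$,
where $s\in E$, $\sigma\in\Sigma_{s,t}^t$ and $1\leq i\leq n_s$.
Their norms are at most $\|b\|$. Their number is at most
$\sum_{s\in E}n_sd_s^2$, a bound which does not depend on $t$.
So there is a finite set $Y\subset\lG$ such that, for every $t$, each of
these operators equals $y_t$ for some $y\in Y$.
Choose $w^{(j)}$ and $c_j$ for $Y$ and $\varepsilon$ by Dixmier's
theorem, and put
\[
X=\frac1k\sum_{p=0}^{k-1}\sum_jc_j\,
\Delta(z^pw^{(j)}b)\big(1\ot(z^pw^{(j)})^*\big).
\]
Then $X\in\cS(\Delta)$ and $\|X\|\leq\|b\|$.

Let $s\in E$, and expand $X_{s,t}$ by (\ref{eq: expand}).
The terms indexed by $r$ carry the factor
$k^{-1}\sum_p(z_r\bar z_t)^p$, which is zero when $r\neq t$. Hence
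\[
X_{s,t}=\sum_{\sigma\in\Sigma_{s,t}^t}\sum_i
\sigma\Big(\sum_jc_j\,w_t^{(j)}b_t\sigma_i^*\,w_t^{(j)*}\Big)
(e_i^*\ot1).
\]
By Lemma \ref{lem: formula}, we obtain
$\|X_{s,t}-\Phi(b)_{s,t}\|\leq n_sd_s^2\varepsilon$ for all $s\in E$ and
$t\in I$. As $E$ increases and $\varepsilon\to0$, the elements $X$ form a
bounded net which converges strictly to $\Phi(b)$.
\end{proof}

Freeness therefore depends only on the intertwiners $t\to s\times t$.

\begin{thm}\label{thm: criterion}
A discrete quantum group $\hG$ acts freely on $\lG$ if and only if
$p_\one\ot1$ belongs to the strict closure of $\Phi(\lG)$.
\end{thm}
\begin{proof}
The condition is sufficient by Lemmas \ref{lem: Dixmier} and
\ref{lem: D}. Conversely, $T$ maps $\cS(\Delta)$ into the strict closure
of $\Phi(\lG)$ by Lemma \ref{lem: formula}, and $T$ fixes $p_\one\ot1$.
\end{proof}

\begin{cor}\label{cor: density}
Suppose that for every finite set $E\subset I\setminus\{\one\}$ and every
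$\varepsilon>0$ there is a positive $b\in\lG$ such that
\[
\tr_t(b_t)=1,\qquad |\tr_t(b_t\sigma_i)|\leq\varepsilon
\]
for all $t\in I$, $s\in E$, $\sigma\in\Sigma_{s,t}^t$ and
$1\leq i\leq n_s$. Then $\hG$ acts freely on $\lG$.
\end{cor}
\begin{proof}
Take such a $b$ and fix $s,t\in I$. Then $\psi=\tr_t(b_t\,\cdot\,)$ is a
state on $B(H_t)$. For $\sigma\in\Sigma_{s,t}^t$, put
\[
\zeta_\sigma=(\id\ot\psi)(\sigma)=\sum_i\psi(\sigma_i)e_i\in H_s .
\]
By Lemma \ref{lem: formula},
$\Phi(b)_{s,t}=\sum_\sigma\sigma(\zeta_\sigma^*\ot1)$, and hence
\[
\Phi(b)_{s,t}^*\Phi(b)_{s,t}=\sum_\sigma\zeta_\sigma\zeta_\sigma^*\ot1 .
\]
The Schwarz inequality gives
$\sum_\sigma\zeta_\sigma\zeta_\sigma^*
\leq(\id\ot\psi)(\sum_\sigma\sigma\sigma^*)\leq1$.
Thus $\|\Phi(b)\|\leq1$, however large the norm of $b$ may be.
Moreover $\Phi(b)_{\one,t}=1$, and
$\|\Phi(b)_{s,t}\|^2\leq n_sd_s^2\varepsilon^2$ for $s\in E$.
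So these elements $\Phi(b)$ form a bounded net which converges strictly
to $p_\one\ot1$.
\end{proof}

\begin{thm}\label{thm: ellis}
Let $\bG$ be a compact quantum group and $\bH$ its maximal quantum
subgroup of Kac type.
\begin{enumerate}
\item If $\bG$ is of Kac type, then $\hG$ acts freely on $\lG$.
\item In general, one has $\lH\subset\cD(\Delta)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1). Here $\phi_t=\tr_t$. By (\ref{eq: vanish}), the hypothesis of
Corollary \ref{cor: density} holds with $b=1$.

(2). Consider the map
\[
\iota\ot\iota\colon M(c_0(\hH)\ot\lH)\to\cM(\lG),\qquad
(\iota\ot\iota)(X)_{s,t}=X_{s|_\bH,\,t|_\bH}.
\]
For $0\leq\gamma\in c_0(I)$ and an irreducible representation $r$ of
$\bH$, put $\gamma'_r=\sup\{\gamma_s\mid r\subset s|_\bH\}$.
Then $\gamma'$ vanishes at infinity and
$\|(\iota\ot\iota)(X)\|_\gamma\leq\|X\|_{\gamma'}$, so the map is
strictly continuous. It sends $\Delta_\bH(x)(1\ot y)$ to
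$\Delta(\iota(x))(1\ot\iota(y))$. By (1) applied to $\bH$, its range is
contained in $\cS(\Delta)$. In particular
$\iota(a)\ot1\in\cS(\Delta)$ for every $a\in\lH$.
\end{proof}

A closed ideal $\mathcal{J}$ of $B$ is \emph{invariant} for an action
$\alpha$ if $\alpha_s(\mathcal{J})\subset B(H_s)\ot\mathcal{J}$ for all
$s$.

\begin{cor}\label{cor: minimal}
Every unimodular discrete quantum group acts freely on a non-zero unital
$C^*$-algebra without non-trivial invariant closed ideals.
\end{cor}
\begin{proof}
By Zorn's lemma, $\lG$ has a maximal proper invariant closed ideal.
Let $B$ be the quotient and $\alpha$ the induced action. The natural map
$\cM(\lG)\to\cM(B)$ is strictly continuous, so it sends $\cS(\Delta)$
into $\cS(\alpha)$. Hence $p_\one\in\cD(\alpha)$.
\end{proof}

\section{Amenable discrete quantum groups}

We now prove that the inclusion in Theorem \ref{thm: ellis} (2) is an
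equality when $\hG$ is amenable.

\subsection{Tracial invariant means.}
We start from a mean on $I$ which satisfies a version of the mass
transport principle (cf.\ \cite{BLPS}). It is obtained from the Kesten
criterion by the usual F{\o}lner type estimate for fusion algebras
\cite{HI}, \cite{Ky}.

\begin{lem}\label{lem: transport}
Let $\hG$ be amenable. There is a state $m_0$ on $\ell^\infty(I)$ such
that
\[
m_0\Big(t\mapsto\sum_{r}N_{s,t}^r\frac{n_r}{n_t}f(r,t)\Big)
=m_0\Big(r\mapsto\sum_{t}N_{s,t}^r\frac{n_t}{n_r}f(r,t)\Big)
\]
for every $s\in I$ and every bounded function $f$ on $I\times I$.
\end{lem}
\begin{proof}
We use repeatedly the identities $\sum_rN_{U,t}^rn_r=n_Un_t$ and
$\sum_tN_{U,t}^rn_t=n_Un_r$. They show in particular that the two
functions in the statement are bounded.

Let $E\subset I$ be finite, $\varepsilon>0$ and
$U=\bigoplus_{s\in E}(s\oplus\bar s)$. The matrix $\Gamma_U$ is symmetric,
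has non-negative entries and has norm $n_U$. So there is a finitely
supported unit vector $\xi\geq0$ in $\ell^2(I)$ with
$\langle\Gamma_U\xi,\xi\rangle>n_U-\varepsilon$. Put $g_t=\xi_t/n_t$.
For $s\in E$ we have
\[
\sum_{r,t}N_{s,t}^rn_rn_t(g_r-g_t)^2
\leq\sum_{r,t}N_{U,t}^rn_rn_t(g_r-g_t)^2
=2n_U-2\langle\Gamma_U\xi,\xi\rangle<2\varepsilon
\]
and $\sum_{r,t}N_{s,t}^rn_rn_t(g_r+g_t)^2\leq4n_s$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: Folner}
\sum_{r,t}N_{s,t}^rn_rn_t\,|g_r^2-g_t^2|\leq(8n_s\varepsilon)^{1/2}.
\end{equation}
The state $h\mapsto\sum_t\xi_t^2h(t)$ on $\ell^\infty(I)$ takes the
values
\[
\sum_{r,t}N_{s,t}^rn_rn_t\,g_t^2f(r,t),\qquad
\sum_{r,t}N_{s,t}^rn_rn_t\,g_r^2f(r,t)
\]
on the two functions in the statement. By (\ref{eq: Folner}), we may take
for $m_0$ any weak$^*$ cluster point of these states as $E$ increases and
$\varepsilon\to0$.
\end{proof}

\begin{thm}\label{thm: mean}
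Let $\hG$ be amenable and $m_0$ as in Lemma \ref{lem: transport}.
Then the tracial state
\[
m(x)=m_0\big(t\mapsto\tr_t(x_t)\big),\qquad x\in\lG,
\]
is an invariant mean.
\end{thm}
\begin{proof}
Fix $s\in I$. Put $\kappa_t=n_t/d_t$ and
\[
K_t=\sum_{r\in I}\sum_{\sigma\in\Sigma_{s,t}^r}
\frac{\kappa_r}{\kappa_t}\,\sigma\sigma^*\in B(H_s\ot H_t).
\]
By Lemma \ref{lem: CG} (1), the ratios which occur here lie between
$(n_sd_s)^{-1}$ and $n_sd_s$. Hence $K=(K_t)_t$ is a positive invertible
element of $B(H_s)\ot\lG$. We will show that $m$ is invariant up to the
density $K$, and then that $K$ agrees with $\rho_s\ot1$ modulo the kernel
of the trace $\Tr\ot m$.

Let $a\in B(H_s)$ and $x\in\lG$. Define a bounded function $f$ by
\[
N_{s,t}^rf(r,t)=\frac{\kappa_r}{\kappa_t}
\sum_{\sigma\in\Sigma_{s,t}^r}\tr_r\big(\sigma^*(a\ot1)\sigma x_r\big),
\]
with $f(r,t)=0$ if $N_{s,t}^r=0$. By (\ref{eq: coproduct}),
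\[
\sum_rN_{s,t}^r\frac{n_r}{n_t}f(r,t)
=(\Tr\ot\tr_t)\big((a\ot1)K_t\,x_{s\times t}\big).
\]
On the other hand $(n_t/n_r)(\kappa_r/\kappa_t)=d_t/d_r$, so
Lemma \ref{lem: CG} (2) gives
\[
\sum_tN_{s,t}^r\frac{n_t}{n_r}f(r,t)=\Tr(\rho_sa)\tr_r(x_r).
\]
Since $a$ is arbitrary, Lemma \ref{lem: transport} yields
\begin{equation}\label{eq: quasi}
(\id\ot m)\big(K\Delta_s(x)\big)=m(x)\rho_s
\quad\text{for all}\ x\in\lG .
\end{equation}
In particular $(\id\ot m)(K)=\rho_s$. We also have, for every $t$,
\[
(\Tr\ot\tr_t)(K_t^{-1})
=\sum_rN_{s,t}^r\frac{n_r}{n_t}\frac{\kappa_t}{\kappa_r}
=\sum_rN_{s,t}^r\frac{d_r}{d_t}=d_s .
\]
Now set $Z=K^{1/2}(\rho_s^{-1}\ot1)-K^{-1/2}$. Then
\begin{align*}
(\Tr\ot m)(Z^*Z)
&=\Tr\big(\rho_s^{-1}(\id\ot m)(K)\rho_s^{-1}\big)
-2\Tr(\rho_s^{-1})+(\Tr\ot m)(K^{-1})\\
&=d_s-2d_s+d_s=0 .
\end{align*}
As $\Tr\ot m$ is a trace, the elements $X$ with $(\Tr\ot m)(X^*X)=0$ form
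a two-sided ideal, and $\id\ot m$ vanishes on this ideal. It contains
$K^{1/2}Z(\rho_s\ot1)=K-\rho_s\ot1$. So we may replace $K$ by
$\rho_s\ot1$ in (\ref{eq: quasi}), and we obtain
$(\id\ot m)(\Delta_s(x))=m(x)1$.
\end{proof}

\subsection{Invariant traces.}
It is a familiar principle that an invariant state links its modular
group to the scaling group of the acting quantum group. We need the
following concrete form of it for traces. Amenability is not used here.

\begin{lem}\label{lem: commute}
Let $\alpha$ be an action of $\hG$ on a unital $C^*$-algebra $B$, and
$\tau$ an invariant tracial state. Then
$(\id\ot\tau)(\alpha_s(x)(1\ot y))$ commutes with $\rho_s$ for all
$s\in I$ and $x,y\in B$.
\end{lem}
\begin{proof}
Let $\alpha_{ij}(x)$ and $\bar\alpha_{ij}(x)$ be the entries of
$\alpha_s(x)$ and $\alpha_{\bar s}(x)$ with respect to the bases
$\{e_i\}$ and $\{\bar e_i\}$. Both $\bar R_s$ and $\bar R_s^*$ are
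intertwiners, so (\ref{eq: action}) gives
\[
\sum_j\mu_j^{1/2}\,\bar\alpha_{lj}(\alpha_{ij}(x))
=\delta_{i,l}\,\mu_i^{1/2}x,
\qquad
\sum_j\mu_j^{1/2}\,\bar\alpha_{jl}(\alpha_{jk}(x))
=\delta_{k,l}\,\mu_k^{1/2}x .
\]
Invariance means that $\tau\circ\bar\alpha_{ij}=\delta_{i,j}\tau$.
Using the multiplicativity of $\alpha_{\bar s}$, we get
\begin{align*}
\mu_k^{1/2}\tau(y\,\alpha_{ik}(x))
&=\sum_j\mu_j^{1/2}\tau\big(\bar\alpha_{kj}(y\,\alpha_{ij}(x))\big)\\
&=\sum_{j,l}\mu_j^{1/2}
\tau\big(\bar\alpha_{kl}(y)\,\bar\alpha_{lj}(\alpha_{ij}(x))\big)
=\mu_i^{1/2}\tau(\bar\alpha_{ki}(y)\,x),\\
\mu_i^{1/2}\tau(\alpha_{ik}(x)\,y)
&=\sum_j\mu_j^{1/2}\tau\big(\bar\alpha_{ji}(\alpha_{jk}(x)\,y)\big)\\
&=\sum_{j,l}\mu_j^{1/2}
\tau\big(\bar\alpha_{jl}(\alpha_{jk}(x))\,\bar\alpha_{li}(y)\big)
=\mu_k^{1/2}\tau(x\,\bar\alpha_{ki}(y)).
\end{align*}
Since $\tau$ is a trace, these two equalities imply
$(\mu_i-\mu_k)\tau(\alpha_{ik}(x)y)=0$.
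\end{proof}

\begin{thm}\label{thm: tracial}
Let $\hG$ be amenable and $\bH$ the maximal quantum subgroup of Kac type
of $\bG$. Let $\alpha$ be an action of $\hG$ on a unital $C^*$-algebra
$B$ which has a tracial state.
\begin{enumerate}
\item There is an invariant tracial state on $B$.
\item One has $\cD(\alpha)\subset\lH$.
\item If $B$ is simple, then $(\id\ot\psi)(\alpha(x))\in\lH$ for all
$x\in B$ and $\psi\in B^*$.
\end{enumerate}
\end{thm}
\begin{proof}
(1). Let $\tau_0$ be a tracial state on $B$, and put
$P=(\id\ot\tau_0)\circ\alpha\colon B\to\lG$. By (\ref{eq: action}),
$(\id\ot P)\circ\alpha_s=\Delta_s\circ P$. Hence $\tau=m\circ P$ is an
invariant state, where $m$ is the mean of Theorem \ref{thm: mean}.
It is a trace because
\[
\tau(x)=m_0\big(t\mapsto(\tr_t\ot\tau_0)(\alpha_t(x))\big).
\]

(2). The map $X\mapsto(\id\ot\tau)(X_s)$ is strictly continuous.
By Lemma \ref{lem: commute}, it sends $\cS(\alpha)$ into the commutant of
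$\rho_s$. Thus $a_s$ commutes with $\rho_s$ for all $a\in\cD(\alpha)$ and
$s\in I$. Now apply Lemmas \ref{lem: D} and \ref{lem: Kac}.

(3). The trace $\tau$ is faithful, so Lemma \ref{lem: commute} shows that
$\alpha_s(x)$ commutes with $\rho_s\ot1$. By (\ref{eq: action}), the
linear span of the elements $(\id\ot\psi)(\alpha(x))$ is left invariant.
Lemma \ref{lem: Kac} applies again.
\end{proof}

\begin{thm}\label{thm: amenable}
Let $\hG$ be amenable and $\bH$ the maximal quantum subgroup of Kac type
of $\bG$. Then $\cD(\Delta)=\lH$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\hG$ is unimodular.
\item $\hG$ acts freely on $\lG$.
\item $\hG$ acts freely on some unital $C^*$-algebra with a tracial
state.
\end{enumerate}
\end{thm}
\begin{proof}
The $C^*$-algebra $\lG$ has tracial states. So the equality follows from
Theorems \ref{thm: ellis} (2) and \ref{thm: tracial} (2), and (2)
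implies (3). By Theorem \ref{thm: ellis} (1), (1) implies (2).
If (3) holds, then $\lG=\lH$ by Theorem \ref{thm: tracial} (2).
Hence $J=0$, and $\bG=\bH$ is of Kac type.
\end{proof}

\begin{rem}
The failure of freeness is not an effect of the strict topology.
If $\hG$ is amenable and $\rho_s\neq1$, then $\rho_s$ is not a scalar.
By Theorem \ref{thm: mean} and Lemma \ref{lem: commute}, the elements
$\Delta_s(x)(1\ot y)$ do not span a dense subspace even of the single
block $B(H_s)\ot\lG$.
\end{rem}

\section{Application to $q$-deformations and free orthogonal quantum
groups}

\subsection{$q$-deformed classical compact Lie groups.}
Let $\bG_q$, $0<q<1$, be the $q$-deformation of a simply connected
classical compact simple Lie group. It is co-amenable and not of Kac type
\cite{Ba2}, \cite{NT}. Tomatsu has shown that its maximal quantum
subgroup of Kac type is the maximal torus $\T$ \cite[Lemma 4.10]{To2}.
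The dual $\widehat\T$ is the weight lattice. For a representation $U$, let
$p_\lambda^U$ be the projection onto the weight space of weight
$\lambda$. Then $f\in\ell^\infty(\widehat\T)$ acts on $H_U$ as
$\sum_\lambda f(\lambda)p_\lambda^U$.

\begin{cor}\label{cor: Gq}
For $\bG=\bG_q$ one has $\cD(\Delta)=\ell^\infty(\widehat\T)$, and the
action $\Delta$ is not free. If $\alpha$ is an action of
$\widehat{\bG_q}$ on a simple unital $C^*$-algebra $B$ with a tracial
state, then there is an action $\theta$ of the group $\widehat\T$ on $B$
such that
\[
\alpha_U(x)=\sum_{\lambda}p_\lambda^U\ot\theta_\lambda(x)
\quad\text{for all}\ U\ \text{and}\ x\in B.
\]
\end{cor}
\begin{proof}
The first statement is a special case of Theorem \ref{thm: amenable}.
For the second, choose a representation $U$ and a unit vector
$\xi\in H_U$ of weight $\lambda$, and put
$\theta_\lambda(x)=(\xi^*\ot1)\alpha_U(x)(\xi\ot1)$.
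By Theorem \ref{thm: tracial} (3), this does not depend on $U$ and $\xi$,
and the displayed formula holds. Hence each $\theta_\lambda$ is a unital
$*$-endomorphism. Finally, (\ref{eq: action}) gives $\theta_0=\id$ and
$\theta_\nu\circ\theta_\lambda=\theta_{\lambda+\nu}$.
\end{proof}

\subsection{Free orthogonal quantum groups.}
Let $\bG=O_F^+$, where $F\in GL_N(\C)$, $F\bar F=\pm1$ and $N\geq3$.
It is of Kac type only when $F$ is unitary.
By \cite{Ba1}, we may label $I$ by $\{0,1,2,\dots\}$, where $0$ is now
the trivial representation, $n_1=N$, and
\[
s\times t\cong|s-t|\oplus(|s-t|+2)\oplus\dots\oplus(s+t).
\]
We have $n_t\leq n_{t+1}\leq Nn_t$ and $d_t=[t+1]$. Here
$[k]=(q^{-k}-q^k)/(q^{-1}-q)$, and $0<q<1$ is determined by
$q+q^{-1}=d_1$.
We realize $H_t$ as the range of the Jones--Wenzl projection $P_t$ in
$H_1^{\ot t}$. Then $H_t\subset H_l\ot H_{t-l}$ for $l\leq t$.

For $a\in B(H_l)$, define $\Psi(a)\in\lG$ by
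\[
\Psi(a)_t=P_t(a\ot1)P_t\quad\text{for}\ t\geq l,\qquad
\Psi(a)_t=0\quad\text{for}\ t<l .
\]
Let $\cB$ be the closed linear span of $c_0(\hG)$ and all the elements
$\Psi(a)$. We need the following two results.
\begin{enumerate}
\item[(a)] (Vaes and Vergnioux \cite[Section 3]{VV}.)
The space $\cB$ is a unital $C^*$-subalgebra of $\lG$. The coproduct
restricts to an action on $\cB$, and it induces an action $\beta$ on the
Gromov boundary $\cB_\infty=\cB/c_0(\hG)$.
\item[(b)] (Kalantar, Kasprzak, Skalski and Vergnioux
\cite[Section 7]{KKSV}.)
For $N\geq3$ the action $\beta$ is a boundary action. That is, for every
state $\nu$ on $\cB_\infty$, the map
$(\id\ot\nu)\circ\beta\colon\cB_\infty\to\lG$ is completely isometric.
\end{enumerate}

A free ultrafilter $\mathfrak u$ on $I$ defines two states on
$\cB_\infty$,
\[
\tau_{\mathfrak u}(x)=\lim_{t\to\mathfrak u}\tr_t(x_t),\qquad
\phi_{\mathfrak u}(x)=\lim_{t\to\mathfrak u}\phi_t(x_t).
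\]
We regard them also as states on $\cB$.

\begin{lem}\label{lem: faithful}
The trace $\tau_{\mathfrak u}$ is faithful on $\cB_\infty$.
Consequently, the states $\tau_{\mathfrak u}(b\,\cdot\,)$ with
$0\leq b\in\cB$ and $\tau_{\mathfrak u}(b)=1$ are weak$^*$ dense in the
state space of $\cB_\infty$.
\end{lem}
\begin{proof}
Every $x\in\cB$ satisfies
\begin{equation}\label{eq: asymptotic}
\lim_{t\to\infty}\|x_{t+1}-P_{t+1}(x_t\ot1)P_{t+1}\|=0,
\end{equation}
since this is clear for the elements $\Psi(a)$ and for $c_0(\hG)$.
By (\ref{eq: partial}), $(\id\ot\phi_1)(P_{t+1})$ is a scalar operator on
$H_t$. Applying $\phi_t$, we find that the scalar is $d_{t+1}/(d_td_1)$.
So for positive $x\in\cB$,
\[
\Tr(x_t)\leq\Tr\big((x_t\ot\rho_1)P_{t+1}\big)
\leq\|\rho_1\|\Tr\big((x_t\ot1)P_{t+1}\big)
\leq N\|\rho_1\|\Tr(x_t).
\]
Together with (\ref{eq: asymptotic}) and $n_t\leq n_{t+1}\leq Nn_t$, this
gives
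\[
(N\|\rho_1\|)^{-1}\tr_t(x_t)-o(1)\leq\tr_{t+1}(x_{t+1})
\leq N\tr_t(x_t)+o(1)\quad\text{as}\ t\to\infty .
\]

Suppose that $x\geq0$ and $\tau_{\mathfrak u}(x)=0$. By the last
inequalities, $\lim_{t\to\mathfrak u}\tr_{t+j}(x_{t+j})=0$ for every
$j\in\Z$. For each $s$, the number $(\tr_s\ot\tr_t)(x_{s\times t})$ is a
convex combination of the numbers $\tr_r(x_r)$ with $|r-t|\leq s$.
Hence the positive matrix $(\id\ot\tau_{\mathfrak u})(\Delta_s(x))$ has
trace zero, and so it vanishes. By (b), $x\in c_0(\hG)$.
This proves that $\tau_{\mathfrak u}$ is faithful.

The states in the second statement form a convex set. If it were not
dense, the Hahn--Banach theorem would give a self-adjoint
$y\in\cB_\infty$ with non-zero positive part $y_+$ such that
$\tau_{\mathfrak u}(by)\leq0$ for all positive $b$. Taking for $b$ a
positive lift of $y_+$, we contradict faithfulness.
\end{proof}

\begin{thm}\label{thm: OF}
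Let $\bG=O_F^+$, where $F\in GL_N(\C)$, $F\bar F=\pm1$ and $N\geq3$.
Then $\hG$ acts freely on $\lG$.
\end{thm}
\begin{proof}
We verify the hypothesis of Corollary \ref{cor: density}.
Let $s\neq0$. The space $\Mor(t,s\times t)$ is zero unless $s=2l$ with
$l\leq t$, and then it is one dimensional.
Choose $V_l\in\Mor(0,l\times l)$ with $\|V_l\|^2=d_l$, and put
\[
\eta=(P_{2l}\ot P_t)(1_{H_l}\ot V_l\ot1_{H_{t-l}})P_t
\in\Mor(t,2l\times t).
\]
The evaluation of the theta net \cite[Chapter 6]{KL} gives
\[
\eta^*\eta
=\frac{[t+l+1]!\,([l]!)^2\,[t-l]!}{[t+1]\,[2l]!\,([t]!)^2}
=\frac{([l]!)^2}{[2l]!}\prod_{j=1}^l\frac{[t+1+j]}{[t-l+j]}
\geq\frac{([l]!)^2}{[2l]!}.
\]
So the isometry in $\Sigma_{2l,t}^t$ is a multiple of $\eta$, with a
coefficient which is bounded independently of $t$.
For a basis vector $e_i\in H_{2l}\subset H_l\ot H_l$ we have
\[
\eta_i=\Psi(a_i)_t,\quad\text{where}\quad
a_i=(e_i^*\ot1)(1\ot V_l)\in B(H_l).
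\]
Note that $a_i$ does not depend on $t$. By (\ref{eq: vanish}),
$\phi_t(\Psi(a_i)_t)=0$ for all $t$.

It is therefore enough to prove the following. Let $Y\subset\cB$ be a
finite set with $\phi_t(y_t)=0$ for all $y\in Y$ and $t\in I$, and let
$\varepsilon>0$. Then there is a positive $b\in\lG$ such that
$\tr_t(b_t)=1$ and $|\tr_t(b_ty_t)|\leq2\varepsilon$ for all $y\in Y$ and
$t\in I$.

Let $\mathfrak u$ be a free ultrafilter. The state $\phi_{\mathfrak u}$
vanishes on $Y$. By Lemma \ref{lem: faithful}, there is a positive
$b^{\mathfrak u}\in\cB$ with $\tau_{\mathfrak u}(b^{\mathfrak u})=1$ and
$|\tau_{\mathfrak u}(b^{\mathfrak u}y)|<\varepsilon$ for $y\in Y$.
Hence the set
\[
I_{\mathfrak u}=\{t\in I\mid \tr_t(b^{\mathfrak u}_t)>1/2
\ \text{and}\ |\tr_t(b^{\mathfrak u}_ty_t)|<\varepsilon
\ \text{for all}\ y\in Y\}
\]
belongs to $\mathfrak u$. The space of free ultrafilters is compact, so
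finitely many of these sets, say
$I_{\mathfrak u_1},\dots,I_{\mathfrak u_k}$, cover all but finitely many
points of $I$. If $t$ lies in one of them, choose $j$ with
$t\in I_{\mathfrak u_j}$ and put
$b_t=b_t^{\mathfrak u_j}/\tr_t(b_t^{\mathfrak u_j})$.
For the finitely many remaining $t$, put $b_t=(n_t/d_t)\rho_t$, so that
$\tr_t(b_t\,\cdot\,)=\phi_t$. The family $b=(b_t)_t$ is bounded and has
the required properties.
\end{proof}

\end{document}
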